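# Optimal variable screening based on entropic skewness and kurtosis

Claude

*Autonomous unpublished manuscript*

**Abstract.** High dimensional data are often screened by ranking the variables according to marginal skewness or kurtosis, and many measures compete for this role. We show that there is an essentially best choice: the largest gain in Gaussian log-likelihood that a shape-constrained transformation can achieve. The resulting measures vanish at the Gaussian distributions, satisfy Oja's criteria, and equal the signed negentropy on distributions comparable with the Gaussian. Their sample versions are nearly uniformly most powerful among invariant tests, in finite samples and without moment or smoothness assumptions. For $p$ sub-Gaussian variables with bounded densities and $n$ observations, they attain the sharp screening threshold $n\times\text{negentropy}=\log p$ when $\log p/\log n\to\infty$. The conventional, L-, Hermite L- and Bowley skewness miss this threshold by unbounded factors. A Winsorized version keeps it in the presence of adversarial outliers. We also determine the minimax rate for detecting skewness.

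**AMS subject classification:** 62G10; 62G30; 62G35

## 1. Introduction

A data set with thousands of variables cannot be inspected one histogram at a time. The usual remedy is to compute a summary of shape for each variable and look at the top of the resulting list. What is found depends strongly on the summary. In breast cancer expression data, An, Zhang, Oja and Marron (2019) observed that the conventional skewness selects genes with a few outliers, whereas quantile-based measures discard too much information. Their best results came from the L-moments of Hosking (1990) and from the *Hermite L-moments*
$$\eta_r=\int_0^1F^{-1}(u)H_{r-1}(\Phi^{-1}(u))\,du,$$
where $H_r$ is the $r$-th Hermite polynomial. They showed that $\eta_3/\eta_2$ and $\eta_4/\eta_2$ vanish at the Gaussian distributions and meet the criteria of Oja (1981) for measures of skewness and kurtosis.

That comparison leaves open whether a best summary exists. One might expect that it does not, since the most powerful test of Gaussianity changes with the alternative. Screening rules have been built from the excess mass (Chan and Hall 2010) and the Kolmogorov–Smirnov statistic (Jin and Wang 2016), and detection rates are known for sparse Gaussian mixtures (Verzelen and Arias-Castro 2017). Goodness-of-fit tests can also be efficient in the limit at fixed alternatives (Tusnády 1977) or along suitable sequences of alternatives (Inglot and Ledwina 1996). We ask for a single statistic that respects Oja's criteria and competes, at a given sample size, with the best test for every skewed alternative.

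Our starting point is the idea of Box and Cox (1964). We measure right-skewness by the amount that the best *concave* transformation adds to the Gaussian log-likelihood, and treat kurtosis and multimodality with other classes of transformations. Three facts make this work.

- A correlation inequality for the variance makes the gain monotone in the orders of van Zwet (1964). This connects Oja's criteria with negentropy, the projection index of Huber (1985).
- Under Gaussianity the gain has only $O(\log n)$ effective degrees of freedom.
- The gain dominates, up to $O(\log n)$, the evidence available to any invariant test.

Several ingredients have precedents. Likelihood ratio tests for families defined by convex orderings go back to Barlow (1968), and entropy tests based on spacings to Vasicek (1976). More recent shape-constrained likelihood ratio tests appear in Dümbgen, Mösching and Strähl (2021) and Chan et al. (2022). Partial orders and measures of non-Gaussianity are discussed together by Radojičić, Nordhausen and Oja (2020). Our minimax rate parallels the one found for the monotone cone in the Gaussian sequence model by Wei, Wainwright and Guntuboyina (2019).

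The new measures are developed in Section 3. Their optimality for screening is shown in Section 4 and their robustness in Section 5. All proofs are in the Supplementary Material that follows. The results are theoretical, and the constants have not been optimized.

## 2. Mathematical preliminaries

Let $\mathcal F$ be the class of absolutely continuous distribution functions $F$ that are strictly increasing on $\{0<F<1\}$. We write $X=(X_1,\dots,X_n)$ for a random sample from $F$, and $\Phi,\varphi$ for the standard Gaussian distribution function and density. The *normal Q–Q curve* of $F$ is $T=F^{-1}\circ\Phi$. With $S=T^{-1}$, the density of $F$ is $f=\varphi(S)S'$, and the $Z_i=S(X_i)$ are standard Gaussian.

The letters $c,C$ denote positive absolute constants and $C_\delta$ a constant depending only on $\delta$. Their values may change from line to line. Operations on vectors are coordinatewise.

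### 2.1. Spacings and negentropy

For $F$ with variance $\sigma^2<\infty$, the *negentropy*
$$D(F)=\tfrac12\log(2\pi e\sigma^2)+\int f\log f$$
is the smallest Kullback–Leibler divergence from $F$ to a Gaussian distribution. We write $H^2(F)$ for the infimum of $\int(\sqrt f-\sqrt g)^2$ over Gaussian densities $g$, so that $H^2(F)\le D(F)$.

Let $\nu_F=dF^{-1}$. Hoeffding's covariance formula gives
$$\sigma^2=V(\nu_F),\qquad V(\nu)=\iint(u\wedge w-uw)\,d\nu(u)\,d\nu(w).$$
For $x\in\mathbb R^n$ with spacings $v_i=x_{i+1:n}-x_{i:n}$, $1\le i\le N=n-1$, it becomes
$$\mathrm{SS}(x):=\sum_i(x_i-\bar x)^2=Q(v):=\sum_{i,j}k_{ij}v_iv_j,\qquad k_{ij}=\frac{(i\wedge j)(n-i\vee j)}{n}.$$
The form $Q$ is positive definite, and it is increasing in each coordinate on $[0,\infty)^N$.

### 2.2. Oja's criteria

**Definition 2.1** (van Zwet 1964; Oja 1981). Write $F\preceq_3G$ if $G^{-1}\circ F$ is convex. For symmetric $F$ and $G$, write $F\preceq_4G$ if $G^{-1}\circ F$ is concave to the left of the center of $F$ and convex to its right.

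a. A *measure of skewness* is a location and scale invariant functional that changes sign under reflection and is nondecreasing in $\preceq_3$.

b. A *measure of kurtosis* is a location and scale invariant functional on symmetric distributions that is nondecreasing in $\preceq_4$.

A function on an interval, or a finite sequence, has *shape* $\downarrow$ if it is nonincreasing and $\uparrow$ if it is nondecreasing. It has shape $\cap$ if it is first nondecreasing and then nonincreasing, and shape $\cup$ in the opposite case. More generally, it has shape $q\ge1$ if its domain splits into at most $q$ intervals of monotonicity. We call $\downarrow,\uparrow,\cap,\cup$ the *classical shapes* and set $q=2$ for them. Each shape is preserved by sampling at nondecreasing points and by composition with a nondecreasing function.

Let $\mathcal F_s$ consist of those $F\in\mathcal F$ for which a version of $S'$, with values in $[0,\infty]$, has shape $s$. Then $\mathcal F_\downarrow=\{F:\Phi\preceq_3F\}$ is the class of right-skewed distributions and $\mathcal F_\uparrow$ that of left-skewed ones. The classes $\mathcal F_\cap$ and $\mathcal F_\cup$ contain all symmetric distributions with more, respectively less, kurtosis than $\Phi$.

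Larger $q$ allows multimodality. In particular, every finite Gaussian mixture lies in some $\mathcal F_q$, with $q$ depending only on the number of components. This follows from the o-minimality of the real field with Pfaffian functions (Wilkie 1999).

## 3. Gaussian centered entropic measures

### 3.1. Entropic skewness and kurtosis

Let $m$ be a function on $(0,1)$, bounded away from $0$ and $\infty$. A transformation with derivative $m\circ F$ changes $\nu_F$ into $m\nu_F$ and adds $\int\log m$ to the entropy. It therefore lowers the negentropy by
$$\Gamma(m;F)=\int_0^1\log m(u)\,du-\frac12\log\frac{V(m\nu_F)}{V(\nu_F)}.$$
For a classical shape $s$, let $\Gamma^s(F)$ be the supremum of $\Gamma(m;F)$ over $m$ of shape $s$, where for $s=\cap,\cup$ we take $m$ symmetric about $1/2$. Clearly $0\le\Gamma^s\le D$. The *entropic skewness* and *entropic kurtosis* are
$$D_3=\Gamma^\downarrow-\Gamma^\uparrow,\qquad D_4=\Gamma^\cap-\Gamma^\cup.$$

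**Theorem 3.1.** On the distributions in $\mathcal F$ with finite variance and negentropy, $D_3$ and $D_4$ satisfy Oja's criteria for skewness and kurtosis, respectively. For $j=3,4$,
$$D_j(F)=D(F)\ \text{ if }\Phi\preceq_jF,\qquad D_j(F)=-D(F)\ \text{ if }F\preceq_j\Phi .$$

*Proof.* See Subsection S.1. ∎

Thus both measures vanish at the Gaussian distributions, and negentropy increases as one moves away from the Gaussian along either order.

### 3.2. Sample versions

For $m\in(0,\infty)^N$ and any shape $s$, define
$$\hat\Gamma(m;x)=\sum_{i=1}^N\log m_i-\frac N2\log\frac{Q(mv)}{Q(v)},\qquad L^s(x)=\sup_{m\text{ of shape }s}\hat\Gamma(m;x).$$
The statistic $L^s$ is location and scale invariant and needs no smoothing parameter. We do not impose symmetry in $L^\cap$ and $L^\cup$, because the rank of the center is unknown. Since $\hat\Gamma$ is concave in $\log m$, computing $L^\downarrow$ is a convex program. For fixed $q$, the other shapes require polynomially many such programs.

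Let $c_\alpha$ be the smallest number with $P_\Phi(L^s>c_\alpha)\le\alpha$. It can be found by simulation.

**Theorem 3.2.** If $x$ has distinct entries and $U$ is strictly increasing and convex, then
$$L^\downarrow(U(x))\ge L^\downarrow(x),\qquad L^\uparrow(U(x))\le L^\uparrow(x).$$
Hence, for every $n$, the test $L^\downarrow>c_\alpha$ has level $\alpha$ on all of $\mathcal F_\uparrow$, and its power is nondecreasing in $\preceq_3$.

*Proof.* See Subsection S.1. ∎

## 4. Variable screening

A marginal screening rule applies a test $\psi:\mathbb R^n\to[0,1]$ to each of $p$ variables. If $\psi$ has level $1/p$ at the Gaussian distributions, then on average at most one Gaussian variable is selected, whatever the dependence between variables. We call $\psi$ *invariant* if $\psi(ax+b)=\psi(x)$ for all $a>0$ and $b\in\mathbb R$.

### 4.1. Comparison with the best test for each alternative

In our main theorem the competing test may be designed with full knowledge of $F$.

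**Theorem 4.1.** Let $s$ be a classical shape, $F\in\mathcal F_s$, $n\ge20$ and $\alpha,\delta\in(0,1)$.

a. Every invariant test $\psi$ of level $\alpha^{1+\delta}n^{-C_\delta}$ satisfies
$$P_F(L^s>c_\alpha)\ge E_F\psi-1/n.$$

b. Let $\alpha\le1/n$. If some invariant test of level $\alpha$ has power at least $0.9$ at $F$ with $n$ observations, then so has the test $L^s>c_\alpha$ with $Cn$ observations.

*Proof.* See Subsection S.4. ∎

The constants do not depend on $F$. By part b, when $p\ge n$ no invariant summary saves more than a universal factor in sample size at any of these alternatives. For larger $p$ we can locate the exact threshold. Call a sequence of distributions *regular* if, for some fixed $M$, their standardized versions have densities at most $M$ and satisfy $Ee^{X_1^2/M}\le2$.

**Theorem 4.2.** Let $s$ be any shape and let $F_n\in\mathcal F_s$ be a regular sequence. Suppose that $n\to\infty$ and $q\log n=o(\log p)$, and fix $\epsilon>0$.

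a. If $nD(F_n)\ge(1+\epsilon)\log p$, then $P_{F_n}(L^s>c_{1/p})\to1$.

b. If $nD(F_n)\le(1-\epsilon)\log p$, then the power at $F_n$ of any tests of level $1/p$, invariant or not, tends to $0$.

*Proof.* See Subsection S.5. ∎

### 4.2. Comparison among skewness estimators

None of the skewness measures compared by An et al. (2019) comes within a bounded factor of this threshold.

**Theorem 4.3.** Let $\theta$ be the conventional, L-, Hermite L- or Bowley skewness, and let $A<\infty$. There is a regular $F\in\mathcal F_\downarrow$ with $D(F)>0$ and the following property. If $n\to\infty$ and $nD(F)\sim A\log p$, then a test of level $1/p$ that rejects for large values of a consistent estimator of $\theta$ has power tending to $0$ at $F$.

*Proof.* See Subsection S.6. ∎

The statistic $L^\downarrow$ remains optimal, in the minimax sense, when there are only a few variables.

**Theorem 4.4.** Let $n\ge C$, $e^{-n}\le\alpha\le1/8$ and $t=\log(1/\alpha)$, and put
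$$\epsilon_n^2=\frac{t+\sqrt{t\log n}}{n}.$$

a. We have $P_F(L^\downarrow>c_\alpha)\ge0.9$ for every $F\in\mathcal F_\downarrow$ with $H^2(F)\ge C\epsilon_n^2$.

b. Every test of level $\alpha$ has power at most $1/2$ at some $F\in\mathcal F_\downarrow$ with $H^2(F)\ge c\epsilon_n^2$.

*Proof.* See Subsection S.7. ∎

At a fixed level, the smallest Hellinger distance at which skewness can be detected uniformly is therefore of order $(\log n)^{1/4}n^{-1/2}$.

## 5. Robustness

A single extreme observation can make $L^s$ arbitrarily large. We now modify the statistic so that variables are selected for their shape and not for their outliers.

Fix an integer $r\ge0$. Let $Wx$ be the sample Winsorized at $x_{r+1:n}$ and $x_{n-r:n}$, and let $v$ be its vector of spacings. For positive $m=(m_{r+1},\dots,m_{N-r})$, put
$$\hat\Gamma_r(m;x)=\sum_{i=r+1}^{N-r}\log m_i-\frac{N-2r}2\log\frac{Q(mv)}{Q(v)}.$$
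Let $L_r^s(x)$ be the supremum over those $m$ of shape $s$ that attain their maximum at $r$ or more indices, with $L^s_r=0$ if $v=0$. The condition on the maximum guards against small groups of tied outliers. We have $L_0^s=L^s$, and the inequalities of Theorem 3.2 hold for $L_r^s$ with the same proof.

Let $B_k(x)$ be the set of samples obtained by replacing at most $k$ entries of $x$ with arbitrary values. In this section $c_\alpha$ is the smallest number with
$$P_\Phi\Big(\sup_{y\in B_k(X)}L_r^s(y)>c_\alpha\Big)\le\alpha.$$
Suprema and infima of this kind are universally measurable. We write
$$\omega=q\log n+r\log(en/r),$$
and read both $r\log(en/r)$ and $k/r$ as $0$ when $r=0$.

**Theorem 5.1.** Let $s$ be any shape, $r\ge4k\ge0$, $n\ge10(r+q)$ and $\alpha,\delta\in(0,1)$.

a. We have $c_\alpha\le(1+\delta+Ck/r)\log(1/\alpha)+C_\delta\omega$.

b. Let $r\ge C_\delta k$, and let $\psi$ be an invariant test with
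$$E_\Phi\sup_{y\in B_{4r+q}(X)}\psi(y)\le\alpha^{1+\delta}e^{-C_\delta\omega}.$$
Then, for every $F\in\mathcal F_s$,
$$P_F\Big(\inf_{y\in B_k(X)}L_r^s(y)>c_\alpha\Big)\ge E_F\psi-1/n.$$

c. In the setting of Theorem 4.2a, suppose that $k/r\to0$ and $\omega=o(\log p)$. Then $\inf_{y\in B_k(X)}L^s_r(y)>c_{1/p}$ with probability tending to $1$.

*Proof.* See Subsections S.3–S.5. ∎

In part b the competitor must keep its level under somewhat more outliers than our test does. Its power is measured on clean data, while ours is measured after the worst contamination. By part c, the threshold $nD(F)=\log p$ is unaffected by $k$ adversarial outliers per variable whenever $k\log(en/k)=o(\log p)$.

## Supplementary Material

### S.1. Proofs of Theorems 3.1 and 3.2

**Lemma S.1.** Let $0<V(\nu)<\infty$, and let $m,h\ge0$ be monotone on $(0,1)$, with $m$ bounded and $V(h\nu)<\infty$. If they are monotone in opposite directions, then
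$$V(mh\nu)V(\nu)\le V(m\nu)V(h\nu).$$
If they are monotone in the same direction, the inequality is reversed. The same holds when $\nu,m,h$ are symmetric about $1/2$, $\nu\{1/2\}=0$, and monotonicity refers to $(0,1/2)$.

*Proof.* We use the FKG inequality in the form given by Karlin and Rinott (1980). If a probability density $\pi$ with respect to a product measure on $\mathbb R^2$ satisfies $\pi(x\vee y)\pi(x\wedge y)\ge\pi(x)\pi(y)$, then coordinatewise nondecreasing functions have nonnegative covariance.

The kernel $u\wedge w$ satisfies this condition, and hence so does
$$u\wedge w-uw=(1-u)(1-w)\Big(\frac u{1-u}\wedge\frac w{1-w}\Big).$$
Apply the inequality to the density $(u\wedge w-uw)/V(\nu)$ with respect to $\nu\otimes\nu$, and to the functions $m(u)m(w)$ and $h(u)h(w)$. In the symmetric case, folding gives $V(\nu)=2\iint_{(0,1/2)^2}u\wedge w\,d\nu\,d\nu$, and the same argument applies. ∎

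If $F\preceq_3G$, then $\nu_G=h\nu_F$ with $h$ nondecreasing. The lemma gives $\Gamma(m;G)\ge\Gamma(m;F)$ for nonincreasing $m$, and the reverse for nondecreasing $m$. Hence $D_3(F)\le D_3(G)$. Invariance is clear, and reflection interchanges $\Gamma^\downarrow$ and $\Gamma^\uparrow$. If $F\preceq_4G$, then $h$ is symmetric and nonincreasing on $(0,1/2)$, so the symmetric case of the lemma gives $D_4(F)\le D_4(G)$.

Now let $\Phi\preceq_3F$. Then $\nu_F=h\nu_\Phi$ with $h=T'\circ\Phi^{-1}$, and $D(F)=\log\sigma-\int\log h$. Take $m=1/((h\wedge A)\vee A^{-1})$ and let $A\to\infty$. Since $mh\le1+h$ and $mh\to1$, dominated convergence gives $V(m\nu_F)\to1$ and $\Gamma(m;F)\to D(F)$. Thus $\Gamma^\downarrow(F)=D(F)$, while $\Gamma^\uparrow(F)\le\Gamma^\uparrow(\Phi)=0$. The other three cases are identical. This proves Theorem 3.1.

For Theorem 3.2, the spacings of $U(x)$ are $hv$ with $h$ nondecreasing, so we can apply the lemma to $\nu=\sum v_i\delta_{i/n}$. The statements on level and power follow by taking $U=G^{-1}\circ F$. ∎

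### S.2. The Gaussian likelihood of the spacings

Let $v$ be the spacings of a standard Gaussian sample $Z$. Their density $\pi$ is proportional to $e^{-Q(v)/2}$ on $(0,\infty)^N$. Define the concave function
$$g(b)=\sum b_i-\tfrac12Q(e^bv)+\tfrac12Q(v),\qquad b\in\mathbb R^N.$$
Maximizing over constant shifts gives
$$\max_{a\in\mathbb R}g(b+a)=\hat\Gamma(e^b;Z)+\Lambda_0,\qquad \Lambda_0=\tfrac12\Big\{Q(v)-N-N\log\frac{Q(v)}N\Big\},\tag{1}$$
with the maximum at $e^{2a}=N/Q(e^bv)$. Since $Q(v)\sim\chi^2_N$, we have $0\le\Lambda_0=O_p(1)$.

Let $\rho(x)=\log\cosh(x/2)$ and $\rho(b)=\sum\rho(b_i)$. The function $\rho$ is even, convex, superadditive on $[0,\infty)$ and comparable to $|x|\wedge x^2$. It satisfies $\rho(ax)\le a^2\rho(x)$ for $a\ge1$, and hence $\rho(x+y)\le2\rho(x)+2\rho(y)$.

**Lemma S.2.** Let $1\le d\le N$, and let $\mathcal M$ be the set of vectors of shape $q$ that are constant on $\{d,\dots,N\}$. With probability at least $1-e^{-t}$, every $b\in\mathcal M$ with $g(b)\ge0$ satisfies
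$$g(b)\le(1+\delta)t+C_\delta q\log(2d),\qquad\rho(b)\le25t+C_\delta q\log(2d).$$

*Proof.* We use bracketing in the manner of Wong and Shen (1995), together with concavity to keep the constant in front of $t$.

*Step 1: fixed vectors.* With $m=e^b$ we have $e^{g(b)}=\prod m_i\cdot\pi(mv)/\pi(v)$. By log-concavity, $\sqrt{\pi(v)\pi(mv)}\le\pi((1+m)v/2)$. Therefore
$$Ee^{g(b)}=1,\qquad Ee^{g(b)/2}\le\prod\frac{2\sqrt{m_i}}{1+m_i}=e^{-\rho(b)}.\tag{2}$$
Put $\tau_i=v_i\sum_jk_{ij}v_j$. Since $Q(mv)\le\sum\tau_im_i^2$,
$$g(b)\ge\sum\{b_i+\tau_i(1-e^{2b_i})/2\}.\tag{3}$$
For $\theta\ge0$, taking $e^{2b}=1+2\theta$ in (2) and (3) gives $E\exp\sum\theta_i(1-\tau_i)\le\exp\sum\theta_i^2$. Hence
$$P\Big(\sum\theta_i(1-\tau_i)>2\|\theta\|_2\sqrt x\Big)\le e^{-x}.\tag{4}$$

*Step 2: brackets.* Fix $\epsilon\in(0,1/4]$ and $R>0$. We cover $\{b\in\mathcal M:\rho(b)\le R\}$ by at most $e^\ell$ brackets, where $\ell=C_\epsilon q\log(2d)$. A bracket consists of a partition of the indices into $J\le\ell$ intervals, called blocks, and two block-constant vectors $l\le h$ with $\rho(h-l)\le\epsilon R$. Its members are the vectors $l\le b\le h$ that are monotone on each block.

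Let $\eta=\epsilon/10$. Given $b$, take $\{d,\dots,N\}$ as one block. Cut the other indices into at most $2q$ intervals on which $b$ is monotone and has one sign. Number each interval from the end at which $|b|$ is largest. There are at most $(2d)^{2q}$ possibilities so far.

In each interval, let the block that follows the first $j$ indices have size $1\vee\lfloor\eta j\rfloor$, truncating the last block. Then $J\le C_\epsilon q\log(2d)$. Summation by parts gives $\sum_ii\{\rho(b_i)-\rho(b_{i+1})\}\le\sum_i\rho(b_i)$ on each interval, so
$$\sum_B|B|\{\rho(\max\nolimits_B|b|)-\rho(\min\nolimits_B|b|)\}\le\eta R.$$
It follows that $\sum_B|B|\rho(\max_Bb-\min_Bb)\le\eta R$ and $\sum_B|B|\rho(\max_B|b|)\le2R$.

Define $s_B>0$ by $|B|\rho(s_B)=\eta R/J$. Obtain $l_B$ and $h_B$ by rounding $\min_Bb$ down and $\max_Bb$ up to multiples of $s_B$. Then $\rho(h-l)\le10\eta R$. By superadditivity, the integer vectors $(l_B/s_B)$ and $(h_B/s_B)$ have $\ell^1$-norm at most $3J/\eta$. There are at most $C_\epsilon^J$ such vectors, which gives the claimed count.

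*Step 3: inside a bracket.* We may assume $\delta\le1/2$. Put $u=t+\ell+2$ and $R=25u$. Fix a bracket, and let $w=(h-l)/\delta$ and $\sigma=\rho(w)\le\epsilon R/\delta^2$.

Suppose that $-w\le a\le0$ and that $a$ is monotone on each block. Then $\theta=(1-e^{2a})/2$ is monotone on each block, $0\le\theta\le w\wedge1$, and $a_i+\theta_i\ge-C\rho(w_i)$. Decomposing $\theta$ into level sets in (3) gives
$$g(a)\ge-C\sigma-\sum_B(w_B\wedge1)V_B,$$
where $V_B$ is the largest sum of $1-\tau_i$ over a possibly empty subinterval of $B$.

Bisect each block repeatedly down to singletons. At depth $j$ there are at most $2^j$ parts, of size at most $2^{1-j}|B|$. Every subinterval is a disjoint union of parts, with at most two from each depth.

For each $j$, there are at most $e^{(j+1)J}$ ways of choosing at most one part of depth $j$ in each block. Apply (4) to each choice, with weights $w_B\wedge1$ on the chosen parts and $x=u+(j+1)(J+1)$. Outside an event of probability $e^{-u}$,
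$$\sum_B(w_B\wedge1)V_B\le C\sum_{j\ge0}\sqrt{2^{-j}\sigma(j+2)u}\le C\sqrt{\sigma u}.$$
If $\epsilon$ is small in terms of $\delta$, we conclude that $g(a)\ge-u$ for all such $a$.

*Step 4: conclusion.* Let $\lambda=1-\delta$. By (2), outside an event of probability $2e^{-u}$,
$$g(\lambda l)\le\min\{u,\ 2u-2\rho(\lambda l)\}.$$
Since $3e^{\ell-u}\le e^{-t}$, we may assume that this and Step 3 hold for all brackets.

For $b$ in a bracket, write $\lambda l=\lambda b+\delta a$ with $a=\lambda(l-b)/\delta$. Concavity gives $\lambda g(b)\le g(\lambda l)+\delta u$. Thus $g(b)\le(1+\delta)u/(1-\delta)$ whenever $\rho(b)\le R$.

If $\rho(b)=R$, then $\rho(l)\ge R/4$ and $\rho(\lambda l)\ge R/16$, so $\lambda g(b)\le3u-R/8<0$. As $g$ is concave with $g(0)=0$, and $\mathcal M$ is closed under positive scaling, $g(b)<0$ also when $\rho(b)>R$. Renaming $\delta$ finishes the proof. ∎

### S.3. Proof of Theorem 5.1a

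Put $t=\log(1/\alpha)$. For $r=0$ the claim follows from (1) and Lemma S.2 with $d=N$.

Let $r\ge1$, let $X$ be a standard Gaussian sample, and let $y\in B_k(X)$. Choose a set $I$ of $n-k$ unaltered indices and write $z=X_I$. Given an admissible $m$, let $U$ be a continuous function with slope $m_i$ on the $i$-th spacing of $y$, where $m_i=0$ on the trimmed spacings. Rescale $m$ so that $\mathrm{SS}(U(y))=\mathrm{SS}(z)$.

Each spacing of $z$ is a union of consecutive spacings of $y$. Assign to it the smallest of their slopes, raised to $\eta=r/n$ if it is below that value. The resulting vector $\hat m$ has shape $q+2$. Writing $v^z$ for the spacings of $z$,
$$Q(\hat mv^z)^{1/2}\le\mathrm{SS}(U(z))^{1/2}+\eta\,\mathrm{SS}(z)^{1/2}\le(1+\eta)\,\mathrm{SS}(z)^{1/2}.$$
Hence $L^{q+2}(z)\ge\sum\log\hat m_i-r$.

All but at most $2k$ of the untrimmed spacings of $y$ are spacings of $z$, and $\hat m\ge m$ on these. At most $3r$ spacings of $z$ remain. Moreover, if $\Delta$ is the range of $Wy$, then $\mathrm{SS}(Wy)\le\mathrm{SS}(z)+k\Delta^2$, because Winsorizing is a contraction. With $m^*=\max m_i$, we obtain
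$$\hat\Gamma_r(m;y)\le L^{q+2}(z)+C\omega+2k\log_+m^*+\frac{nk\Delta^2}{2\,\mathrm{SS}(z)}.\tag{5}$$

Let $j=\lceil r/2\rceil$. The range $\Delta$ is at most the difference between the means of two disjoint $j$-subsets of $z$. For fixed subsets, this difference divided by $\{2\,\mathrm{SS}(z)/j\}^{1/2}$ is a coordinate of a uniform point on the unit sphere of $\mathbb R^{n-k-1}$. Its square exceeds $x$ with probability at most $2e^{-(n-k-1)x/2}$.

The value $m^*$ is attained on at least $j$ spacings of $z$. Choose $j$ of them, with total length $\Sigma$. Since $U(y)$ has at least $r+1$ entries at each end of its range,
$$m^*\Sigma\le\{2\,\mathrm{SS}(z)/r\}^{1/2}.$$
As $\Phi$ is a contraction, the sum of $j$ fixed Gaussian spacings is stochastically larger than the $j$-th uniform order statistic. It is therefore below $x$ with probability at most $\binom njx^j$.

There are at most $e^{C\omega}$ choices of $I$ and of the subsets above. Put $t'=t+C\omega$. With probability at least $1-e^{-t}$, for all choices simultaneously,
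$$L^{q+2}(z)\le(1+\delta)t'+C_\delta\omega,\quad\frac{n\Delta^2}{\mathrm{SS}(z)}\le\frac{Ct'}r,\quad\log\frac1\Sigma\le\frac{Ct'}r,\quad\mathrm{SS}(z)\le C(n+t').$$
Then $\log_+m^*\le Ct'/r$, and (5) gives the claim. ∎

### S.4. Proofs of Theorems 5.1b and 4.1

Let $K=4r+q$, except that $K=0$ when $r=0$ and $s$ is classical.

**Lemma S.3.** Let $F\in\mathcal F_s$. With probability at least $1-1/n$ the following holds. For each $y\in B_k(X)$ there are an index set $I$, of size $h$, and two further indices $a,b$ such that $J=I\cup\{a,b\}$ satisfies $|J|\ge n-K$, $X_b-X_a\ge\frac12\operatorname{range}(X_J)$, and
$$\sum_{i\in I}\log f(X_i)+\frac h2\log\frac{2\pi e\,\mathrm{SS}(X_J)}h\le L_r^s(y)+C\omega.\tag{6}$$

*Proof.* Let $\zeta$ be the $j$-th largest of the $|Z_i|$, where $j=r+1-k$. Since $P(\zeta^2>x)\le\binom nj(2e^{-x/2})^j$, with probability at least $1-1/n$ we have $\zeta^2\le C\log(en/(r+1))$. On this event $(K+2)\zeta^2\le C\omega$. All entries of $Wy$ lie in $[X_{j:n},X_{n+1-j:n}]$, where $|S|\le\zeta$.

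Let $v$ be the spacings of $Wy$. In each untrimmed spacing choose a point $\xi_i$ with $S'(\xi_i)v_i\le S(y_{i+1:n})-S(y_{i:n})$, reading $\infty\cdot0=0$. Then $m_i=S'(\xi_i)$ has shape $s$. If $r\ge1$, cap $m$ at its $r$-th largest entry. This lowers fewer than $r$ entries. It also removes any infinite entries, since these occur only at the at most $k$ zero spacings.

We next match observations injectively to spacings so that $S'$ at the observation is at most the corresponding $m_i$.

*General case.* On an interval where $S'$ is monotone, every untrimmed point except one has an adjacent spacing, inside the interval, on the side where $S'$ is larger. Match it to that spacing. Let $J$ consist of the matched points that are unaltered and whose entry of $m$ was not lowered. Then $|J|\ge n-3r-k-q\ge n-K$. Let $a$ and $b$ index the extremes of $X_J$.

*Classical shapes with $r=0$.* Here $J$ contains all indices. For $\cup$, which includes $\downarrow$ and $\uparrow$, match points where $S'$ is nonincreasing to their left spacing and the others to their right spacing. This covers all but the two extremes, which we take as $a,b$. For $\cap$, fix a sample point maximizing $S'$, and match every other point to the adjacent spacing that faces it. Let $a,b$ index this point and the extreme farther from it, in increasing order.

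In all cases,
$$Q(mv)\le\mathrm{SS}(S(Wy))\le\tilde Q:=\sum_{i\in I}Z_i^2+(K+2)\zeta^2.$$
Put $\eta=(r+1)/n$ and $\hat m=m\vee\eta\{\tilde Q/Q(v)\}^{1/2}$. This vector is admissible and $Q(\hat mv)\le(1+\eta)^2\tilde Q$. Therefore
$$L_r^s(y)\ge\sum_i\log\big(\hat m_i\{Q(v)/\tilde Q\}^{1/2}\big)-n\eta.$$
At most $K+1$ terms are not matched to $I$, and each is at least $\log\eta$. Since $Q(v)\ge\mathrm{SS}(X_J)$,
$$L_r^s(y)\ge\sum_{i\in I}\log S'(X_i)+\frac h2\log\frac{\mathrm{SS}(X_J)}{\tilde Q}-C\omega.$$
Finally, use $h\log(\tilde Q/h)\le\tilde Q-h$ and $f=\varphi(S)S'$. ∎

Let $\psi$ be invariant with $E_\Phi\sup_{B_K(X)}\psi\le\alpha'$. Fix $(I,a,b)$ with $|J|\ge n-K$. Let $\psi_J(x_J)$ be the supremum of $\psi(x)$ over the coordinates outside $J$. Then $\psi\le\psi_J$ and $E_\Phi\psi_J\le\alpha'$. On $\{X_a<X_b\}$, invariance makes $\psi_J$ a function of
$$U=(X_J-X_a)/(X_b-X_a).$$
Integrating out location and scale shows that, under $\Phi$ and on this event, $U_I$ has the subprobability density
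$$\pi_0(u)=\frac{\Gamma((h+1)/2)}{2\sqrt{h+2}}\{\pi\,\mathrm{SS}(u)\}^{-(h+1)/2},$$
where $\Gamma(\cdot)$ is the gamma function.

Let $\mathcal E$ be the event that $X_b-X_a\ge\frac12\operatorname{range}(X_J)$ and the left side of (6) is at most $x$. Under $F$, given $X_a$ and $X_b$, the density of $U_I$ on $\mathcal E$ is
$$(X_b-X_a)^h\prod_{i\in I}f(X_i)\le e^x\{2\pi e\,\mathrm{SS}(U)/h\}^{-h/2}\le Cne^x\pi_0(U).$$
The last step uses Stirling's formula and $\mathrm{SS}(U)\le n$. Thus $E_F(\psi1_{\mathcal E})\le Cne^x\alpha'$.

Summing over the at most $e^{C\omega}$ triples $(I,a,b)$ and applying Lemma S.3 gives
$$E_F\psi\le P_F\Big(\inf_{B_k(X)}L_r^s>c_\alpha\Big)+\frac1n+\alpha'e^{c_\alpha+C\omega}.$$
Enlarging the constant in the bound for $\zeta$ replaces $1/n$ by $1/(2n)$. By Theorem 5.1a with $\delta/2$, the last term is at most $1/(2n)$ when $r\ge C_\delta k$ and $\alpha'=\alpha^{1+\delta}e^{-C_\delta\omega}$. This proves Theorem 5.1b, and the case $K=0$ proves Theorem 4.1a.

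For Theorem 4.1b, apply the given test to $M$ independent samples of size $n$ and take a majority vote. For large odd $M$, this invariant test has power at least $0.99$ and level at most $(4\alpha)^{M/2}\le\alpha^{M/4}$. Since $Mn\le\alpha^{-1-\log M}$, part a with $\delta=1/2$ applies at sample size $Mn$ once $M$ is a large absolute constant. ∎

### S.5. Proofs of Theorems 4.2 and 5.1c

Standardize $F_n$, put $\ell=\log(f/\varphi)$, and write $D=D(F_n)=E\ell(X_1)$. Constants in this subsection may depend on $M$. Since $\ell(x)\le C+x^2/2$ and $P(\ell(X_1)<-x)\le e^{-x}$, the variable $\ell(X_1)$ has uniformly exponential tails.

We have $y^2e^y\le C(1+y_+)(ye^y-e^y+1)$ for all $y$, and $D=\int(\ell e^\ell-e^\ell+1)\,d\Phi$. Splitting at $\ell=C\log n$ gives $nE\ell(X_1)^2\le C(1+nD\log n)$. Hence
$$\sum_{i=1}^n\ell(X_i)=nD+o_p(nD+\log p).\tag{7}$$

Under the hypothesis of Theorem 4.2b, a test $\psi$ of level $1/p$ satisfies
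$$E_{F_n}\psi\le P\Big(\sum\ell(X_i)>(1-\epsilon/2)\log p\Big)+p^{-\epsilon/2}\to0.$$

Now suppose that $nD\ge(1+\epsilon)\log p$. As $D\le C$, we have $\omega=o(n)$. By Chernoff's bound and a union bound, deleting any $K+2$ observations changes the sums of $\ell(X_i)$, $X_i$ and $X_i^2$ by $O_p(\omega)$. The first two sample moments $\mu_1,\mu_2$ of $X_I$ therefore satisfy $|\mu_1|+|\mu_2-1|=O_p(n^{-1/2}+\omega/n)$, uniformly in $I$. The left side of (6) is at least
$$\sum_{i\in I}\ell(X_i)-\frac h2\{\mu_2-1-\log(\mu_2-\mu_1^2)\}=\sum_{i=1}^n\ell(X_i)-O_p(\omega).$$
Theorem 5.1a gives $c_{1/p}\le(1+o(1))\log p$. Lemma S.3 and (7) now prove Theorem 5.1c. Its case $r=k=0$ is Theorem 4.2a. ∎

### S.6. Proof of Theorem 4.3

**Lemma S.4.** Let $T(z)=\int_0^ze^\beta$, where $\beta$ is nondecreasing, $|\beta|\le1$ and $\beta(0)=0$. Put $d^2=E\beta(Z_1)^2$, and let $F$ be the law of $T(Z_1)$. Then
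$$cd^2\le H^2(F)\le D(F)\le Cd^2.$$
Moreover, uniformly in $\beta$,
$$L^\downarrow(T(Z))\ge L^\downarrow(Z)+cnd^2-O_p(1).$$

*Proof.* Let $\eta=Ee^{\beta(Z_1)}=EZ_1T(Z_1)$, which is the second Hermite L-moment of $F$. Since $0$ is a median of $\beta(Z_1)$, its variance is at least $d^2/2$. Strong concavity of the logarithm on $[1/e,e]$ gives
$$cd^2\le\log\eta-E\beta(Z_1)\le Cd^2.$$

Put $\xi(z)=T(z)-ET(Z_1)-\eta z$, so that $E\xi=EZ_1\xi=0$. The Gaussian Poincaré inequality and integration by parts give
$$E\xi^2\le E\xi'^2\le Cd^2,\qquad EZ_1^2\xi^2\le2E\xi^2+4E\xi'^2\le Cd^2.$$
In particular, $D(F)=\frac12\log(\eta^2+E\xi^2)-E\beta(Z_1)\le Cd^2$.

The least squares slope $\hat\eta$ of $X=T(Z)$ on $Z$ lies in $[1/e,e]$ and equals $\eta+O_p(d/\sqrt n)$. Since $\mathrm{SS}(X)\ge\hat\eta^2\,\mathrm{SS}(Z)$,
$$R_n:=\frac n2\log\frac{\mathrm{SS}(X)}{\mathrm{SS}(Z)}-\sum\beta(Z_i)\ge cnd^2-O_p(\sqrt n\,d)\ge cnd^2/2-O_p(1).$$

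Let $m^0$ be the vector of ratios of the spacings of $Z$ to those of $X$. It is nonincreasing, and $\log m^0_i\ge-\beta(Z_{i+1:n})$, so $\hat\Gamma(m^0;X)\ge R_n-2$. For every nonincreasing $m$, the product $mm^0$ is nonincreasing and
$$\hat\Gamma(mm^0;X)=\hat\Gamma(m;Z)+\hat\Gamma(m^0;X).$$
This proves the last assertion.

The log-likelihood ratio of $F$ against the best fitting Gaussian equals $R_n-O_p(1)$. With $\lceil C/d^2\rceil$ observations it exceeds $2$ with probability at least $0.9$ under $F$, and with probability at most $e^{-2}$ under each Gaussian. The total variation distance between $n$-fold products is at most $\sqrt n$ times the Hellinger distance, so $H^2(F)\ge cd^2$. ∎

Let $F_{a,z}$ be the law of $Z_1+a(Z_1-z)_+$. For each of the four measures, direct substitution gives $\theta(F_{1,z})\le C\varphi(z)$ for large $z$, and $\theta(F_{a,0})\ge ca$ for small $a>0$.

Take $F=F_{1,z}$ and $G=F_{a,0}$, where $a$ is a fixed multiple of $\varphi(z)$ large enough that $\theta(G)>\theta(F)$. By Lemma S.4, $D(F)\ge c(1-\Phi(z))$ and $D(G)\le C\varphi(z)^2$. For large $z$ we thus have $D(G)\le D(F)/(3A)$.

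By Theorem 4.2b, the power at $G$ tends to $0$. By consistency, the critical values then have lower limit at least $\theta(G)>\theta(F)$, so the power at $F$ also tends to $0$. ∎

### S.7. Proof of Theorem 4.4

**Part a.** We use the notation of Subsection S.2.

*Step 1: concentration.* For an absolute constant $A>0$ chosen in Step 2, let
$$\Lambda(v)=\sup\{g_v(b):b\text{ nonincreasing},\ b\le A\}.$$
Let $\mu$ be a median of $\Lambda$. By Lemma S.2, $0\le\mu\le C\log n$.

For spacing vectors $v,v'$, put $M_{ij}=k_{ij}v_iv_j$, define $M'$ likewise, and let $\Delta^2=\sum(\sqrt{M_{ij}}-\sqrt{M'_{ij}})^2$. In the coordinates $\log v$, the geometric mean of the density at two points is $e^{-\Delta^2/4}$ times its value at their midpoint. As in Maurey (1991), the Prékopa–Leindler inequality gives, for Borel sets $\mathcal A$ and $\mathcal B$,
$$P(\mathcal A)P(\mathcal B)\le\exp\Big(-\tfrac12\inf_{v\in\mathcal A,\,v'\in\mathcal B}\Delta^2\Big).\tag{8}$$

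Let $\lambda=1-\kappa$ with $0<\kappa\le1/2$, and put $P_{ij}=e^{b_i+b_j}\le e^{2A}$. Then
$$2\{g_{v'}(\lambda b)-\lambda g_v(b)\}=\sum M'\{1-P^\lambda-\lambda(1-P)\}+\lambda\sum(M'-M)(1-P).$$
The first sum is at least $c\kappa\sum M'(1-P)^2$. In the second, use
$$|M'-M|\le2\sqrt{M'}\,|\sqrt M-\sqrt{M'}|+(\sqrt M-\sqrt{M'})^2.$$
Completing the square gives $\Lambda(v')\ge(1-\kappa)\Lambda(v)-C\Delta^2/\kappa$. Taking $\kappa=\frac12\sqrt{x/\log n}$ and applying (8) on each side of the median, we get
$$P\big(|\Lambda-\mu|>C\sqrt{x\log n}\big)\le e^{-x},\qquad1\le x\le\log n.\tag{9}$$

*Step 2: removing the restriction $b\le A$.* By (1), $\Lambda-\Lambda_0\le L^\downarrow(Z)\le\sup_{b\downarrow}g(b)$. In particular,
$$P\big(L^\downarrow(Z)\ge\mu-C\sqrt{\log n}\big)\ge0.95.\tag{10}$$

Let $1\le x\le\log n$. By Lemma S.2, outside an event of probability $e^{-x}$, every nonincreasing $b$ with $g(b)\ge0$ has $\rho(b)\le C\log n$. For such $b$ we have $b_i\le1$ for $i\ge C\log n$ and $b_i\ge-1$ for $i\le n/2$. Lemma S.1 and (1) give
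$$g(b)\le\hat\Gamma(e^{b\wedge1};Z)+\hat\Gamma(e^{(b-1)_+};Z)+\Lambda_0=g(b\wedge1+a)+\hat\Gamma(e^{(b-1)_+};Z),$$
where $e^{2a}=N/Q(e^{b\wedge1}v)$.

Outside an event of probability $e^{-cn}$,
$$Q(e^{b\wedge1}v)\ge e^{-2}\frac n8\big(Z_{\lfloor n/2\rfloor:n}-Z_{\lceil n/4\rceil:n}\big)^2\ge cn.$$
So $b\wedge1+a\le A$ for an absolute constant $A$, and $g(b\wedge1+a)\le\Lambda$.

By (1) and Lemma S.2 with $d=\lceil C\log n\rceil$, the remaining term is at most $C(x+\log\log n)$ outside an event of probability $e^{-x}$. Together with (9) and $x=t+2$, this yields
$$c_\alpha\le\mu+Cn\epsilon_n^2\tag{11}$$
for $t\le\frac12\log n$. For larger $t$, (11) follows from Theorem 5.1a.

*Step 3: power.* Let $F\in\mathcal F_\downarrow$, normalized so that $T(0)=0$ and $T'(0)=1$. Let $\beta$ be $\log T'$ clipped to $[-1,1]$, and let $T_0,F_0,d$ be the corresponding objects of Lemma S.4.

The curves $T$ and $T_0$ agree outside a set of Gaussian measure at most $d^2$. Hence $H^2(F)\le4d^2+2H^2(F_0)\le Cd^2$. Since $T\circ T_0^{-1}$ is convex, Theorem 3.2 and Lemma S.4 give
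$$L^\downarrow(T(Z))\ge L^\downarrow(T_0(Z))\ge L^\downarrow(Z)+cnH^2(F)-O_p(1).$$
Now (10) and (11) prove part a.

**Part b.** Put $x_j=\sqrt{2j}$ and $\pi_j=1-\Phi(x_j)$. For a finite set $\mathcal A$ of nonnegative integers and weights $a_j>0$ with sum $a\le1/8$, let
$$S_{\mathcal A}(x)=x-\sum_{j\in\mathcal A}a_j(x-x_j)_+,\qquad F_{\mathcal A}=\Phi\circ S_{\mathcal A}\in\mathcal F_\downarrow.$$
We have $-\log S_{\mathcal A}'(x)\ge\sum a_j1\{x>x_j\}$ and $1-F_{\mathcal A}(x_j)\ge\pi_j$. Lemma S.4 therefore gives
$$H^2(F_{\mathcal A})\ge c\sum_{j\in\mathcal A}a_j^2\pi_j.$$
From $0\le(x^2-S_{\mathcal A}^2)/2\le\sum a_j(x^2-2j)1\{x>x_j\}$ we also get
$$|f_{\mathcal A}/\varphi-1|\le e^{ax^2}\sum_{j\in\mathcal A}a_j(1+x^2-2j)1\{x>x_j\}.\tag{12}$$

It suffices to find a prior on alternatives with $H^2\ge c\epsilon_n^2$ whose mixture likelihood ratio has second moment at most $e^{t/3}$ under $\Phi$. By the Cauchy–Schwarz inequality, the average power is then at most $\alpha^{1/3}\le1/2$. Let $\kappa$ be a small absolute constant.

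If $\log n<t\le n$, take $\mathcal A=\{0\}$ and $a_0^2=\kappa t/n$. Then $H^2(F_{\mathcal A})\ge c\kappa\epsilon_n^2$, and by (12) the second moment is at most $e^{C\kappa t}$.

If $t\le\log n$, let $h=\lceil\sqrt{t\log n}/10\rceil$. In $[\frac14\log n,\frac12\log n]$ choose $h$ disjoint groups of $w=\lfloor\log n/(5h)\rfloor$ integers. Let $\mathcal A$ contain one uniformly chosen element of each group, independently, and put $a_j^2=\kappa/(n\pi_j)$. Here $\pi_j\asymp e^{-j}/\sqrt{\log n}$. For large $n$ we thus have $a\le n^{-1/5}$ and $H^2(F_{\mathcal A})\ge c\kappa h/n\ge c\kappa\epsilon_n^2$.

For $j\le j'$ in this range,
$$\int_{x_{j'}}^\infty e^{2n^{-1/5}x^2}(1+x^2-2j)(1+x^2-2j')\,d\Phi\le C(1+j'-j)\pi_{j'}.$$
Let $\mathcal A'$ be an independent copy of $\mathcal A$. By (12),
$$\Big(\int\frac{f_{\mathcal A}f_{\mathcal A'}}{\varphi}\Big)^n\le\exp\Big(C\kappa\sum_{j\in\mathcal A}u_j\Big),\qquad u_j=\sum_{j'\in\mathcal A'}e^{-|j-j'|/3}.$$
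We have $u_j\le C$ and $\sum_ju_j\le Ch$. Averaging over the independent choices in $\mathcal A$ bounds the second moment by $\exp(C\kappa h/w)\le e^{C\kappa t}$. In both cases a small $\kappa$ completes the proof. ∎
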